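\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}{\mathcal}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dm}{\diamond}

\begin{document}

\title{Isometries between algebras of noncommutative\\ Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ and $\Lambda$ be discrete groups, and let $1<p<\infty$ with
$p\neq2$.  We prove that if the algebras of Fourier multipliers on the
noncommutative $L^p$-spaces of $\VN(\Gamma)$ and $\VN(\Lambda)$ are
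isometrically isomorphic, then $\Gamma$ and $\Lambda$ are isomorphic.  More
precisely, every isometric algebra isomorphism is induced by a group
isomorphism or anti-isomorphism, followed by a translation.  No amenability or
approximation property is assumed.  This is an $L^p$-version of Walter's
theorem, and extends Gaudry's theorem from abelian to arbitrary discrete
groups.  The conclusion persists for contractive isomorphisms, provided that
$\Lambda$ does not contain the Heisenberg group of order $27$.  We also show
that the multiplier algebra determines the exponent, up to conjugation.
\end{abstract}

\section{Introduction}

The von Neumann algebra $\VN(\Gamma)$ of a discrete group $\Gamma$ carries a
canonical trace, and hence a scale of noncommutative $L^p$-spaces.  A function
$\phi$ on $\Gamma$ is an $L^p$ Fourier multiplier if
$\lambda(g)\mapsto\phi(g)\lambda(g)$ defines a bounded operator on $L^p$.
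These functions form a commutative Banach algebra $M_p(\Gamma)$ under the
pointwise product.  Without its norm this algebra can say very little: for a
finite group it consists of all functions, and remembers only the order of
the group.  When $p=2$ the norm is no help either, as
$M_2(\Gamma)=\ell^\infty(\Gamma)$.  We are concerned with the isomorphism
problem for the other exponents: does the Banach algebra $M_p(\Gamma)$
determine $\Gamma$?

For convolution operators on the commutative space $L^p(G)$, the corresponding
problem is well understood.  The case $p=1$ goes back to Wendel \cite{wen}.
For $p\neq2$, Strichartz \cite{str} and Parrott \cite{par} identified the
isometric convolution operators as multiples of translations, and Gaudry
\cite{gau} showed that the algebra of all convolution operators determines $G$.
Gardella and Thiel \cite{gt} have extended this to contractive isomorphisms and
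to smaller algebras.  By Pontryagin duality, these results answer our question
when $\Gamma$ is abelian.  For non-abelian groups there is Walter's theorem
\cite{wal} that the Fourier algebra $A(\Gamma)$ and the Fourier--Stieltjes
algebra $B(\Gamma)$ determine $\Gamma$, which belongs to the endpoint $p=1$.
It was extended to contractive homomorphisms by Pham \cite{pham}, and to
locally compact quantum groups by Daws and Pham \cite{dp}.

For $1<p<\infty$ and non-abelian groups, the problem has to our knowledge
remained open, even for finite groups.  The method of \cite{gau,gt} is to find
the group among the invertible isometries in the algebra.  That cannot work
here, because the isometric Fourier multipliers are just the multiples of
characters (see \cite{aklz}, and \cite{klz} for recent developments).  They
see only the abelianisation of $\Gamma$.

We follow instead the strategy of \cite{dp}.  There, once a twist has been
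removed, the norm is used to recover only the \emph{Jordan} product of the
underlying von Neumann algebra.  Compatibility with the coproduct then forces
the resulting Jordan isomorphism to be multiplicative or anti-multiplicative
throughout.  In \cite{dp} the first step is supplied by Kadison's theorem
\cite{kad}, which is not available for $M_p(\Gamma)$.  Most of this paper is
devoted to finding a replacement.

Our starting point is that the expansion of $\|1+y\|_p^p$ has a cubic term
which encodes the Jordan product.  Usually this term is hidden behind the
quadratic one.  However, at the edge of the sector in which the semigroup
$\exp(-t(1-\delta_e))$ is contractive, the quadratic term degenerates.  We
perturb the generator at this critical angle by a finitely supported imaginary
function $ib$, and show that contractivity can be maintained exactly when
$b(g)+b(h)+b(k)=0$ for the relations $ghk=e$ in the relevant finite set.  The
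norm therefore detects relations of length three.  The test is insensitive to
elements of order two or three, and a separate argument in group theory is
needed to deal with these.

The outcome is Theorem~\ref{thm:main}: for all discrete groups and all
$1<p<\infty$ with $p\ne2$, an isometric isomorphism
$M_p(\Lambda)\to M_p(\Gamma)$ has the form $\phi\mapsto\phi(s\theta(\cdot))$,
where $s\in\Lambda$ and $\theta$ is a group isomorphism or anti-isomorphism.
In Section~\ref{sec:further} we treat contractive isomorphisms, the closure of
the finitely supported functions, and the dependence on $p$.  All norms are
ordinary operator norms.  We do not treat the completely bounded norm, or
non-discrete groups.

\section{Fourier multipliers}

We refer to \cite{px} for noncommutative $L^p$-spaces.  Let $\lambda$ be the
left regular representation of $\Gamma$, let $\tau$ be the canonical trace on
$\VN(\Gamma)$, and write $L^p=L^p(\VN(\Gamma),\tau)$.  An unadorned norm
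$\|\cdot\|$ is that of $\VN(\Gamma)$.  We pair $L^p$ with $L^{p'}$ by
$\ip{x}{y}=\tau(y^*x)$.  The Fourier coefficients of $x\in L^1$ are
$x_g=\ip{x}{\lambda(g)}$, and the \emph{support} of $x$ is the set where these
are non-zero.

For $\phi\in M_p(\Gamma)$ let $T_\phi$ be the associated operator, and let
$\|\phi\|_{M_p}$ be its norm on $L^p$.  This norm is unchanged if $\phi$ is
translated, conjugated, or composed with the inversion of $\Gamma$.  Indeed,
multiplication by $\lambda(g)$, the involution, and the linear
anti-automorphism $\lambda(g)\mapsto\lambda(g^{-1})$ are all isometries of
$L^p$.  By duality $M_p(\Gamma)=M_{p'}(\Gamma)$ isometrically.  If $\phi$ is
positive definite and $\phi(e)=1$, then $T_\phi$ is unital, completely
positive and trace-preserving, so $\|\phi\|_{M_p}=1$.  In particular
$B(\Gamma)\subseteq M_p(\Gamma)$.

\subsection{Isomorphisms of multiplier algebras}\label{sec:iso}

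\begin{definition}
An \emph{admissible algebra} is a subalgebra of $M_p(\Gamma)$ which contains
$B(\Gamma)$, equipped with the norm of $M_p(\Gamma)$.
\end{definition}

\begin{definition}
A bijection $\alpha:\Gamma\to\Lambda$ is \emph{$p$-contractive} if
$\phi\circ\alpha\in M_p(\Gamma)$ and
$\|\phi\circ\alpha\|_{M_p}\leq\|\phi\|_{M_p}$ for every $\phi\in B(\Lambda)$.
It is \emph{standard} if $\alpha(g)=s\theta(g)$, where $s\in\Lambda$ and
$\theta$ is a group isomorphism or anti-isomorphism.
\end{definition}

By the invariance properties above, composition with a standard bijection is
an isometric isomorphism $M_p(\Lambda)\to M_p(\Gamma)$.

Conversely, let $\Theta:\mc A\to\mc B$ be an algebra isomorphism between
admissible algebras on $\Lambda$ and on $\Gamma$.  The minimal idempotents of
these algebras are the point masses, so there is a bijection
$\alpha:\Gamma\to\Lambda$ with $\Theta(\delta_{\alpha(g)})=\delta_g$.
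Applying $\Theta$ to $\phi\delta_{\alpha(g)}=\phi(\alpha(g))\delta_{\alpha(g)}$
gives
\[ \Theta(\phi)=\phi\circ\alpha \qquad (\phi\in\mc A). \]
If $\Theta$ is contractive then $\alpha$ is $p$-contractive, and if $\Theta$
is isometric then so is $\alpha^{-1}$.  Moreover, if $\alpha$ is
$p$-contractive, then so is each of the maps
\begin{equation}\label{eq:translate}
\alpha_h(g)=\alpha(h)^{-1}\alpha(hg) \qquad (h\in\Gamma),
\end{equation}
and these send $e$ to $e$.  Passing from $\alpha$ to $\alpha_e$ is our version
of removing the twist in \cite{dp}.

\subsection{The duality map near the identity}

From now until Section~\ref{sec:main} we fix $2<p<\infty$, and put
$\kappa=p-2$.  The letters $c,C$ denote positive constants, which may change
from line to line.

Let $N(x)=x|x|^{\kappa}$.  This maps $L^p$ to $L^{p'}$, and the derivative of
$\|\cdot\|_p^p$ at $x$ is $p\re\ip{\cdot}{N(x)}$.  We call
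$\psi\in M_p(\Gamma)$ \emph{accretive} if
\[ \re\ip{T_\psi x}{N(x)}\geq0 \qquad (x\in L^p). \]
By the Lumer--Phillips theorem \cite{lp}, this holds if and only if
$\|\exp(-t\psi)\|_{M_p}\leq1$ for all $t\geq0$.  Consequently, if $\alpha$ is
$p$-contractive and $\psi\in B(\Lambda)$ is accretive, then $\psi\circ\alpha$
is accretive.

Let $v=v_1+iv_2\in\VN(\Gamma)$, with $v_1,v_2$ self-adjoint and $\|v\|\le1/4$.
The binomial series for $(1+v+v^*+v^*v)^{\kappa/2}$ gives, in operator norm,
\begin{equation}\label{eq:taylor}
N(1+v)=1+N_1(v)+N_2(v)+O(\|v\|^3),
\end{equation}
where
\begin{align*}
N_1(v)&=\frac p2v+\frac\kappa2v^*=(p-1)v_1+iv_2,\\
N_2(v)&=\frac\kappa2\big((p-1)v_1^2+v_2^2+i(v_1v_2+v_2v_1)\big).
\end{align*}
Notice that only Jordan products occur.  We shall also need to perturb by
unbounded elements.

\begin{lemma}\label{lem:remainder}
Let $v\in\VN(\Gamma)$ with $\|v\|\leq1/4$, let $y\in L^p$, and set
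\[ \sigma=\re\ip{y}{N(1+v+y)-N(1+v)}. \]
Then, with constants depending only on $p$,
\[ \|y\|_2^2\leq C\sigma, \qquad
\|N(1+v+y)-N(1+v)-N_1(y)\|_1\leq C\big(\|v\|\|y\|_2+\sigma\big). \]
\end{lemma}
\begin{proof}
We use the usual $2\times2$ matrix trick.  To $x\in L^p$ associate the
self-adjoint matrix
$\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, and let $\tau_2$
be the normalised trace on $M_2(\VN(\Gamma))$.  Applying the function
$f(\xi)=\xi|\xi|^\kappa$ to the matrix of $x$ gives the matrix of $N(x)$.  Let
$X,X_0,X_1,Y$ be the matrices of $1+v+y$, $1+v$, $1$, $y$ respectively.

Let $\nu$ be the probability measure on $\mathbb R^2$ with
$\nu(A\times B)=\tau_2(1_A(X)1_B(X_0))$.  It is carried by the set of
$(\xi,\eta)$ with $3/4\leq|\eta|\leq5/4$.  Therefore
\begin{equation}\label{eq:sigma}
\sigma=\int(\xi-\eta)(f(\xi)-f(\eta))\,d\nu
\geq c\int(\xi-\eta)^2(1+|\xi|^\kappa)\,d\nu.
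\end{equation}
As $\|y\|_2^2=\int(\xi-\eta)^2\,d\nu$, the first inequality follows.

Write $f=f_1+f_2$, where $f_1$ is smooth, compactly supported, and equal to
$f$ for $1/2\leq|\xi|\leq2$.  Then $f_2(X_0)=0$, and
$|f_2(\xi)|\leq C(\xi-\eta)^2(1+|\xi|^\kappa)$ on the support of $\nu$.  So
$\|f_2(X)\|_1\leq C\sigma$, by (\ref{eq:sigma}).

For $f_1$ we use Duhamel's formula, which is valid in $L^2$:
\[ e^{itX}-e^{itX_0}=i\int_0^te^{isX}Ye^{i(t-s)X_0}\,ds. \]
The same formula shows that $\|e^{isX}-e^{isX_1}\|_2\leq|s|\|X-X_1\|_2$, and
likewise for $X_0$.  By H\"older's inequality, replacing both $X$ and $X_0$ by
$X_1$ in the integral changes it by at most
$Ct^2(\|v\|+\|y\|_2)\|y\|_2$ in $L^1$-norm.  Now integrate against the Fourier
transform of $f_1$.  We obtain
\[ \|f_1(X)-f_1(X_0)-\mc L(Y)\|_1\leq C(\|v\|+\|y\|_2)\|y\|_2, \]
where $\mc L$ is linear, bounded on $L^2$, and independent of $v$.  Taking
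$v=0$ and $y$ bounded, and comparing with (\ref{eq:taylor}), we see that
$\mc L(Y)$ is the matrix of $N_1(y)$.  By continuity this holds for all $y$.
The second inequality follows on using the first.
\end{proof}

A \emph{triangle} in a subset $F$ of a group is a triple $(g,h,k)$ of elements
of $F$ with $ghk=e$.  We say that $F$ is \emph{symmetric} if $F=F^{-1}$.

\begin{lemma}\label{lem:cubic}
Let $F\subseteq\Gamma$ be symmetric, and let $w:F^3\to\mathbb C$ be invariant
under all permutations of its variables.  Suppose that
$\sum_{ghk=e}w(g,h,k)y_gy_hy_k=0$ for every self-adjoint $y$ with finite
support contained in $F$.  Then $w$ vanishes on every triangle in $F$.
\end{lemma}
\begin{proof}
The self-adjoint elements are a real form of the space of all elements
supported on a given finite symmetric set.  So the polynomial vanishes
identically.  For a triangle $(g,h,k)$, the coefficient of the monomial
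$y_gy_hy_k$ is a positive integer multiple of $w(g,h,k)$.
\end{proof}

\section{Isometries of multiplier algebras}

Throughout this section, $\alpha:\Gamma\to\Lambda$ is a $p$-contractive
bijection with $\alpha(e)=e$.  We begin with the information which comes from
subgroups.  The first paragraph of the next proof is a familiar argument of
And\^o \cite{ando}.

\begin{proposition}\label{prop:subgroups}
Let $K$ be a subgroup of $\Lambda$.  Then $S=\alpha^{-1}(K)$ is a subgroup of
$\Gamma$, and $\chi\circ\alpha$ is a character of $S$ for every character
$\chi$ of $K$.  If $K$ is abelian, then $\alpha:S\to K$ is a group isomorphism.
\end{proposition}
\begin{proof}
As $1_K$ is positive definite, $P=T_{1_S}$ is a contractive projection on
$L^p$ and on $L^{p'}$.  If $Px=x$ then $\ip{x}{PN(x)}=\|x\|_p^p$, so
$PN(x)=N(x)$ by strict convexity.  Apply this to $x=1+tv$ with $t$ small.  By
(\ref{eq:taylor}), if $v$ has finite support in $S$, then $N_1(v)$ and
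$N_2(v)$ are supported in $S$.  Taking $v=\lambda(g)$ shows that $S$ is
symmetric.  Taking $v=\lambda(g)+\lambda(g)^*+\lambda(h)+\lambda(h)^*$, so that
$N_2(v)$ is a non-zero multiple of $v^2$, shows that $gh\in S$ whenever
$g,h\in S$.

Extend $\chi$ by zero to a positive definite function on $\Lambda$, and let
$\phi=\chi\circ\alpha$.  Both $T_\phi$ and $T_{\overline\phi}$ are
contractions, and their product is $P$.  Hence $\|1+T_\phi v\|_p=\|1+v\|_p$
for $v$ supported in $S$.  If $\tau(v)=0$, then (\ref{eq:taylor}) gives
\[ \|1+v\|_p^p=1+\frac p4\big(p\|v\|_2^2+\kappa\re\tau(v^2)\big)+O(\|v\|^3). \]
As $T_\phi$ preserves $\|v\|_2$, it preserves $\re\tau(v^2)$, and so
$\phi(g)\phi(g^{-1})=1$ on $S$.  Thus $T_\phi$ preserves self-adjointness.
For self-adjoint $y$ and small real $t$ we have
$\|1+ty\|_p^p=\sum_n\binom pn t^n\tau(y^n)$.  So
$\tau((T_\phi y)^3)=\tau(y^3)$ if $y$ has finite support in $S$.  By
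Lemma~\ref{lem:cubic}, $\phi(g)\phi(h)\phi(k)=1$ for every triangle in $S$,
and so $\phi$ is a character.

The last claim holds because the characters of an abelian group separate its
points.
\end{proof}

\begin{corollary}\label{cor:semi}
For $g,h\in\Gamma$ we have $\alpha(g^{-1})=\alpha(g)^{-1}$ and
$\alpha(ghg)=\alpha(g)\alpha(h)\alpha(g)$.
\end{corollary}
\begin{proof}
Applied to cyclic subgroups, the proposition shows that $\alpha$ preserves
powers.  The same is true of each map $\alpha_h$ from (\ref{eq:translate}).
The equation $\alpha_h((h^{-1}g)^2)=\alpha_h(h^{-1}g)^2$ reads
$\alpha(gh^{-1}g)=\alpha(g)\alpha(h)^{-1}\alpha(g)$.
\end{proof}

These properties do not force $\alpha$ to be standard: the map
$(g,h)\mapsto(g,h^{-1})$ on a direct product also satisfies the identities in
the corollary.  To go further we need multipliers which are contractive on
$L^p$ without being positive definite.

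\subsection{The critical angle}

Set
\[ \rho=\sqrt{p-1}, \qquad \omega=\frac{\kappa+2i\rho}{p}. \]
Then $|\omega|=1$, because $\kappa^2+4\rho^2=p^2$.  The argument of $\omega$
is the optimal angle of analyticity for symmetric Markov semigroups on $L^p$.
This is due to Liskevich and Perelmuter \cite{lipe}, and to Kriegler
\cite{kri} in the noncommutative setting.  For $x\in L^p$ put
\[ m(x)=\re\ip{x-\tau(x)}{N(x)}, \qquad
D(x)=\re\big(\omega\ip{x-\tau(x)}{N(x)}\big). \]
Their results give $D\geq0$.  We need a quantitative form of this, which we
obtain by examining the scalar inequality behind it.

\begin{lemma}\label{lem:coercive}
There is $c>0$, depending only on $p$, such that
$D(x)\|x\|_p^p\geq c\,m(x)^2$ for all $x\in L^p$.
\end{lemma}
\begin{proof}
For $z,w\in\mathbb C$ let $Q(z,w)=(z-w)\overline{(N(z)-N(w))}$.  We claim that
\begin{equation}\label{eq:scalar}
(|z|^p+|w|^p)\re(\omega Q(z,w))\geq c\,(\re Q(z,w))^2.
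\end{equation}
This is clear if $zw=0$.  Otherwise, by homogeneity, we may take $|z|=e^u$,
$|w|=e^{-u}$ and $z\overline w=e^{i\vartheta}$ with $|\vartheta|\le\pi$.  Then
\[ Q=2\big(\cosh pu-\cos\vartheta\cosh\kappa u
+i\sin\vartheta\sinh\kappa u\big). \]
Write $\kappa\cosh\kappa u+2i\rho\sinh\kappa u=R_ue^{i\vartheta_u}$, where
$R_u>0$ and $|\vartheta_u|<\pi/2$.  Then
$R_u^2=\kappa^2+p^2\sinh^2\kappa u$ and $\vartheta_u=O(u)$, and
\[ \frac p2\re(\omega Q)=(\kappa\cosh pu-R_u)
+R_u\big(1-\cos(\vartheta-\vartheta_u)\big). \]
Now
\[ \kappa^2\cosh^2pu-R_u^2=\kappa^2\sinh^2pu-p^2\sinh^2\kappa u. \]
As $0<\kappa<p$, this is strictly positive for $u\neq0$, and is asymptotic to
$\kappa^2p^2(p^2-\kappa^2)u^4/3$ as $u\to0$.  So $\re(\omega Q)>0$ whenever
$z\neq w$.  Near $u=\vartheta=0$ we have
\[ \re(\omega Q)\geq c\big(u^4+(\vartheta-\vartheta_u)^2\big)
\geq c(u^2+\vartheta^2)^2\geq c(\re Q)^2. \]
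Compactness of the set $|z|^p+|w|^p=1$ now gives (\ref{eq:scalar}).

For $x\in L^p$ we have
$\ip{x-\tau(x)}{N(x)}=\|x\|_p^p-\tau(x)\overline{\tau(N(x))}$.  Let $x=U|x|$
be the polar decomposition, and let $\mu$ be the distribution of $|x|$ with
respect to $\tau$.  The complex measure $B\mapsto\tau(U1_B(|x|))$ has a
density of modulus at most one with respect to $\mu$.  This density is the
mean of two unimodular measurable functions.  Hence there is a complex random
variable $Z$ with
\[ \mathbb E|Z|^p=\|x\|_p^p, \qquad \mathbb EZ=\tau(x), \qquad
\mathbb EN(Z)=\tau(N(x)). \]
If $Z'$ is an independent copy, then
$\ip{x-\tau(x)}{N(x)}=\frac12\mathbb EQ(Z,Z')$.  The lemma follows from
(\ref{eq:scalar}) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Characterising triangles}

Let $F\subseteq\Gamma\setminus\{e\}$ be finite and symmetric.  A function
$b:F\to\mathbb R$ is \emph{odd} if $b(g^{-1})=-b(g)$.  It is \emph{additive}
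if it is odd and $b(g)+b(h)+b(k)=0$ for every triangle $(g,h,k)$ in $F$.  An
additive function need not extend to a homomorphism on the subgroup generated
by $F$.

Given an odd function $b$, let $K_b$ be the multiplier whose symbol is $ib$ on
$F$ and zero elsewhere.  Then $K_b$ commutes with the involution, and
$\tau(yK_by)=0$ for all $y$.  If $x,y,z$ are supported in $F$, then
\begin{equation}\label{eq:leibniz}
\tau\big((K_bx)yz+x(K_by)z+xy(K_bz)\big)
=i\sum_{ghk=e}\big(b(g)+b(h)+b(k)\big)x_gy_hz_k.
\end{equation}
So $b$ is additive exactly when $K_b$ obeys Leibniz's rule to this order.  The
next two propositions express this condition in terms of the norm.

\begin{proposition}\label{prop:necessary}
Let $b$ be odd on $F$.  Suppose that there are $A\geq0$ and an accretive
$\psi\in M_p(\Gamma)$ such that $\psi(e)=0$ and $\psi=A\omega+ib$ on $F$.
Then $b$ is additive.
\end{proposition}
\begin{proof}
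Let $y$ be self-adjoint and supported in $F$, and let $x=1+t(1+i\rho)y$ with
$t$ real and small.  By (\ref{eq:taylor}),
\[ N(x)=1+(\rho^2+i\rho)(ty+\kappa t^2y^2)+O(t^3). \]
Also $T_\psi x=t(1+i\rho)(A\omega y+K_by)$, which has trace zero, and
$(1+i\rho)(\rho^2-i\rho)=\rho(2\rho+i\kappa)$.  Thus
\begin{equation}\label{eq:test}
\ip{T_\psi x}{N(x)}=\rho(2\rho+i\kappa)\Big(A\omega\big(t^2\tau(y^2)
+\kappa t^3\tau(y^3)\big)+\kappa t^3\tau(y^2K_by)\Big)+O(t^4).
\end{equation}
The three traces are real, while $\omega(2\rho+i\kappa)=ip$.  The real part of
(\ref{eq:test}) is therefore $2\rho^2\kappa t^3\tau(y^2K_by)+O(t^4)$.  It is
non-negative for both signs of $t$, so $\tau(y^2K_by)=0$.  Now apply
(\ref{eq:leibniz}) with $x=y=z$, and Lemma~\ref{lem:cubic}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $b$ be additive on $F$.  There are $\epsilon,A>0$ such that the function
\[ \psi(g)=\begin{cases} 0 & g=e,\\ A\omega+i\epsilon b(g) & g\in F,\\
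A\omega+1 & \text{otherwise,}\end{cases} \]
is accretive.
\end{proposition}
\begin{proof}
Constants may now depend on $F$ and $b$, but not on $\epsilon\in(0,1]$.  Let
$\psi_0=\psi-A\omega(1-\delta_e)$.  We must choose $\epsilon$ so that
\begin{equation}\label{eq:goal}
\re\ip{T_{\psi_0}x}{N(x)}\geq-CD(x) \qquad (x\in L^p).
\end{equation}
Let $\eta\in(0,1/2)$ be small, and suppose that $\|x\|_p=1$.  If
$m(x)\geq\eta$, then $D(x)\geq c\eta^2$ by Lemma~\ref{lem:coercive}.  The left
side of (\ref{eq:goal}) is bounded, so there is nothing more to prove in this
case.

Suppose that $m(x)<\eta$.  As $m(x)\geq1-|\tau(x)|$, we have
$|\tau(x)|\geq1/2$.  Both sides of (\ref{eq:goal}) are multiplied by $|z|^p$
when $x$ is replaced by $zx$.  So we may assume instead that
\[ \tau(x)=1, \qquad \|x\|_p\leq2, \qquad m(x)\leq2^p\eta. \]
Write $x=1+v+y$, where $v$ is supported in $F$, and the coefficients of $y$
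vanish on $F\cup\{e\}$.  We have $m(x)=\re\ip{x-1}{N(x)-1}$, so
Lemma~\ref{lem:remainder} gives $\|x-1\|_2^2\leq Cm(x)$.  As $F$ is finite,
$\|v\|^2\leq Cm(x)$.  We fix $\eta$ so small that this forces $\|v\|\leq1/4$.
By Lemma~\ref{lem:coercive},
\begin{equation}\label{eq:quartic}
\|v\|^4\leq CD(x).
\end{equation}

Let $\sigma$ be as in Lemma~\ref{lem:remainder}.  We have
$T_{\psi_0}x=y+\epsilon K_bv$, and we estimate the two terms separately.
Since $1+N_1(v)$ is supported in $F\cup\{e\}$, it is orthogonal to $y$.  So
\begin{equation}\label{eq:off}
\re\ip{y}{N(x)}=\sigma+\re\ip{y}{N(1+v)}
\geq\sigma-C\|v\|^2\|y\|_2\geq\frac\sigma2-C\|v\|^4.
\end{equation}

For the other term, write $v=v_1+iv_2$ with $v_1,v_2$ self-adjoint.  These are
supported in $F$.  Then $\ip{K_bv}{1}=0$, and
\begin{align*}
\re\ip{K_bv}{N_1(v)}&=(p-1)\tau(v_1K_bv_1)+\tau(v_2K_bv_2)=0,\\
\re\ip{K_bv}{N_2(v)}&=\frac\kappa2\Big((p-1)\tau(v_1^2K_bv_1)
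+\tau(v_2^2K_bv_1)+\tau\big((v_1v_2+v_2v_1)K_bv_2\big)\Big)=0.
\end{align*}
In the second line we used (\ref{eq:leibniz}) for $(v_1,v_1,v_1)$ and for
$(v_1,v_2,v_2)$; this is where additivity enters.  Hence
$|\re\ip{K_bv}{N(1+v)}|\leq C\|v\|^4$.  The coefficients of $N_1(y)$ vanish on
$F$, because $F$ is symmetric, so $\ip{K_bv}{N_1(y)}=0$.
Lemma~\ref{lem:remainder} now shows that
\begin{equation}\label{eq:on}
|\re\ip{K_bv}{N(x)}|\leq C\|v\|^4+C\|v\|\big(\|v\|\|y\|_2+\sigma\big)
\leq C(\|v\|^4+\sigma).
\end{equation}
Choose $\epsilon$ so that $\epsilon C\leq1/2$ for this last constant.  Then
(\ref{eq:goal}) follows from (\ref{eq:quartic}), (\ref{eq:off}) and
(\ref{eq:on}).
\end{proof}

\begin{corollary}\label{cor:additive}
Let $F\subseteq\Gamma\setminus\{e\}$ be finite and symmetric.  If $b$ is
additive on $\alpha(F)$, then $b\circ\alpha$ is additive on $F$.
\end{corollary}
\begin{proof}
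By Corollary~\ref{cor:semi}, $\alpha(F)$ is symmetric and $b\circ\alpha$ is
odd.  Apply Proposition~\ref{prop:sufficient} in $\Lambda$.  The resulting
function $\psi$ is constant off a finite set, so lies in $B(\Lambda)$.  Hence
$\psi\circ\alpha$ is accretive, and Proposition~\ref{prop:necessary} shows
that $\epsilon b\circ\alpha$ is additive.
\end{proof}

\subsection{Recovering the Jordan product}\label{sec:jordan}

This part of the argument is pure group theory.  Transport the product of
$\Lambda$ to $\Gamma$ by setting
\[ g\dm h=\alpha^{-1}(\alpha(g)\alpha(h)). \]
Juxtaposition, and terms without a prefix, still refer to the original product
of $\Gamma$.  We have proved the following.
\begin{enumerate}
\item[(G1)] Every $\dm$-subgroup is a subgroup, and its $\dm$-characters are
characters.  The two products agree on abelian $\dm$-subgroups.  In particular,
powers, inverses and orders are the same for both.
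\item[(G2)] $g\dm h\dm g=ghg$ for all $g,h$.
\item[(G3)] On a finite symmetric set not containing $e$, every $\dm$-additive
function is additive.
\end{enumerate}
Let $H_{27}$ be the Heisenberg group over the field with three elements, that
is, the non-abelian group of order $27$ and exponent $3$.  We make one
further assumption, to be verified later.
\begin{enumerate}
\item[(G4)] No $\dm$-subgroup isomorphic to $H_{27}$ is abelian for the
original product.
\end{enumerate}
All four conditions are unaffected if $\dm$ is replaced by its opposite.

For any $x,y$ we have
\begin{equation}\label{eq:line}
(yx^{-1})^jx=(y\dm x^{-1})^j\dm x \qquad (j\in\mathbb Z).
\end{equation}
Indeed, by (G2), both sides satisfy $z_0=x$, $z_1=y$ and
$z_{j\pm1}=z_jz_{j\mp1}^{-1}z_j$.  The left side also equals $x(x^{-1}y)^j$,
and the right side equals $x\dm(x^{-1}\dm y)^j$.

Call a pair $(a,b)$ \emph{good} if $ab=a\dm b$ or $ab=b\dm a$.  Call two pairs
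\emph{equivalent} if they are connected by Nielsen moves, which replace
$(a,b)$ by $(b,a)$, $(a^{-1},b)$ or $(a,ab)$.  Any two entries of a triangle
$(a,b,c)$ form a pair equivalent to $(a,b)$.  By (G1), equivalent pairs
generate the same $\dm$-subgroup, and a pair which $\dm$-commutes is good.

\begin{lemma}\label{lem:nielsen}
If $(a,b)$ is good, then so is every equivalent pair, and
$\{ab,ba\}=\{a\dm b,b\dm a\}$.
\end{lemma}
\begin{proof}
We may suppose that $ab=a\dm b$.  Taking $x=b$ and $y=ab$ in (\ref{eq:line})
gives $a^jb=a^j\dm b$.  Then taking $x=a^j$ and $y=a^jb$ gives
$a^jb^k=a^j\dm b^k$ for all $j,k$.  Inverting the case $j=k=-1$ shows that
$ba=b\dm a$.  Also $a^{-1}b=a^{-1}\dm b$ and $a(ab)=a^2\dm b=a\dm(ab)$.  So
each move preserves goodness, and the inverse of each move is a composition of
moves.
\end{proof}

Call an element \emph{large} if its order is not $1$, $2$ or $3$.  Infinite
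order is allowed.

\begin{lemma}\label{lem:signs}
Let $(a,b,c)$ be a triangle with at least one large entry, and suppose that
$a$ and $b$ do not $\dm$-commute.  Then there are signs $i,j,k\in\{\pm1\}$
with
\begin{equation}\label{eq:signs}
a^i\dm b^j\dm c^k=e \qquad\text{or}\qquad c^k\dm b^j\dm a^i=e,
\end{equation}
where the sign attached to an entry is $+1$ unless that entry has order $3$.
\end{lemma}
\begin{proof}
No two of $a,b,c$ can $\dm$-commute.  So the sets $\{a^{\pm1}\}$,
$\{b^{\pm1}\}$, $\{c^{\pm1}\}$ are disjoint and do not contain $e$.  Let $F$ be
their union.  If two entries of a $\dm$-triangle in $F$ lie in one of these
sets, then the third entry $\dm$-commutes with them.  It therefore lies in the
same set, whose elements must have order $3$.  Every other $\dm$-triangle is a
cyclic permutation of a relation of the form (\ref{eq:signs}).

Consider the odd functions on $F$ which vanish at those entries which are not
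large.  Their values at the large entries are arbitrary.  Let $\Sigma$ be the
set of sign vectors of relations (\ref{eq:signs}), restricted to the large
entries.  Inverting a relation shows that $\Sigma=-\Sigma$.  By (G3), the
vector $(1,\dots,1)$ lies in the real span of $\Sigma$.  The sign of an
involution is immaterial, so it suffices to show that this vector belongs to
$\Sigma$.

This is clear if there are one or two large entries.  Suppose that there are
three, and that $(1,1,1)\notin\Sigma$.  Then $\Sigma$ contains each of
$(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$.  Computing for the rest of this proof
with $\dm$ alone, we have
\[ a\in\{b\dm c,c\dm b\}, \qquad b\in\{c\dm a,a\dm c\}, \qquad
c\in\{a\dm b,b\dm a\}. \]
We may suppose that $a=b\dm c$.  Then $c=b\dm a$ would give $b^2=e$, so
$c=a\dm b$.  Next, $b=a\dm c$ would give $a^2=e$, so $b=c\dm a$.  Thus
$a=b\dm a\dm b$ and $b=a\dm b\dm a$.  These are the relations of the
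quaternion group: they give $a^2=b^2$, and show that conjugation by $a$
inverts $b$, so that $a^4=e$.  But then
$c\dm b\dm a=a\dm b^2\dm a=a^4=e$, and $(1,1,1)\in\Sigma$ after all.
\end{proof}

\begin{lemma}\label{lem:three}
If $(a,b)$ is not good, then at least two of $a,b,ab$ have order $3$.
\end{lemma}
\begin{proof}
No pair equivalent to $(a,b)$ is good, and so no such pair $\dm$-commutes.  We
may rotate or invert the triangle $(a,b,(ab)^{-1})$ as convenient.  We exclude
the other possibilities for the orders in turn.

Suppose that some entry is large, and that none has order $3$.  Then $(a,b)$
is good by Lemma~\ref{lem:signs}.

Suppose that $a$ and $b$ are involutions and that $ab$ has order $2$.  Then
$a\dm b\dm a=aba=b$, so $a$ and $b$ $\dm$-commute.  If instead $ab$ has order
$3$, then $aba=bab$.  By (G2), the $\dm$-subgroup generated by $a,b$ is the
symmetric group $S_3$.  It contains $ab$, and its only elements of order $3$
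are $a\dm b$ and $b\dm a$.  So $(a,b)$ is good.

Suppose that $a$ has order $3$, while $b$ and $ab$ are large.  By
Lemma~\ref{lem:signs}, and after replacing $\dm$ by its opposite if necessary,
$ab=a^{-1}\dm b$.  By (\ref{eq:line}), $a^i\dm b=a^{-i}b$ for all $i$.  So (G2)
gives
\begin{equation}\label{eq:double}
a^i\dm b\dm a^j=a^j\dm(a^{i-j}\dm b)\dm a^j=a^{2j-i}ba^j.
\end{equation}
The product of the pair $(ab,a^{-1})$ is $aba^{-1}$, which is large.  By
Lemma~\ref{lem:signs} this product is $(ab)\dm a^{\pm1}$ or
$a^{\pm1}\dm(ab)$.  Using (\ref{eq:double}),
\[ aba^{-1}\in\{ba,\ a^{-1}ba^{-1},\ b,\ a^2b\}. \]
The second possibility gives $a^2=e$.  The third says that $a$ and $b$
commute, and then (\ref{eq:double}) gives $b\dm a=b$.  Both are absurd.  The
first and fourth each give $aba=b$.  Then $a\dm b\dm a=b$, so
$b\dm a=a^{-1}\dm b=ab$, and $(a,b)$ is good.

Finally, suppose that $a$ has order $3$, $b$ is an involution, and $ab$ is
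large.  Then $a(ab)=(ba)^{-1}$ is large.  So the equivalent pair $(a,ab)$ is
covered by the previous paragraph.
\end{proof}

\begin{proposition}\label{prop:good}
Under (G1)--(G4), every pair is good.
\end{proposition}
\begin{proof}
Suppose that some pair is not good.  We claim that it is equivalent to a pair
$(c,a)$ such that $c^ja$ has order $3$ for every $j\in\mathbb Z$.  Indeed,
$(c,c^ja)$ is always equivalent to $(c,a)$.  If some equivalent pair has an
entry $c$ of order other than $3$, then that pair will do, by
Lemma~\ref{lem:three}.  Otherwise any equivalent pair will do.

Let $K$ be the $\dm$-subgroup generated by $c$ and $a$, which is not
$\dm$-abelian.  Put $d=(ca)\dm a^{-1}$.  By (\ref{eq:line}), $c^ja=d^j\dm a$,
so $d$ has the same order as $c$.  Also $d$ and $a$ generate $K$ under $\dm$.
Let $d_n=a^n\dm d\dm a^{-n}$.  The equations $(d^{\pm1}\dm a)^3=e$ say that
\[ d_0\dm d_1\dm d_2=e=d_0^{-1}\dm d_1^{-1}\dm d_2^{-1}. \]
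It follows that $d_0$ and $d_1$ $\dm$-commute.  They generate an abelian normal
$\dm$-subgroup $A$ of index $3$ in $K$.  The two products agree on $A$, and we
write them additively.  There is a $\dm$-character of $K$ with kernel $A$, and
by (G1) this is a character.  So $A$ is also normal in $K$ for the original
product, $Aa=A\dm a$, and $c\in A$.

Define automorphisms of $A$ by $Ux=axa^{-1}$ and $Vx=a\dm x\dm a^{-1}$.  Then
$1+V+V^2=0$, as this holds on the generators.  So every element of $A\dm a$
has order $3$, whence $1+U+U^2=0$ as well.  For $x\in A$,
\[ (-U^2x)a=xax=x\dm a\dm x=(-V^2x)\dm a. \]
As $U^3=1$, we conclude that
\begin{equation}\label{eq:coset}
xa=(V^2Ux)\dm a \qquad (x\in A).
\end{equation}
If $Uc=Vc$ then $ca=c\dm a$.  If $Uc=V^2c$ then $ca=(Vc)\dm a=a\dm c$.  To
reach a contradiction, it is therefore enough to show that
$Uc\in\{Vc,V^2c\}$.

Suppose that $c$ has order $2$.  Then $A$ is an elementary abelian $2$-group
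with two generators, and neither $U$ nor $V$ fixes a non-zero element.  So $A$
has order $4$, and the claim is clear.

Suppose that $c$ has order $3$.  As $V\neq1$, we have
$A\cong(\mathbb Z/3)^2$, and $(K,\dm)$ is isomorphic to $H_{27}$.  By (G4),
$U\neq1$.  The commutator subgroups of $K$ for the two products are $(U-1)A$
and $(V-1)A$.  By (G1), the first is contained in the second.  So $U-1$ and
$V-1$ are non-zero maps of square zero with the same image, and hence with the
same kernel.  Thus $U-1=\pm(V-1)$, that is, $U=V$ or $U=2-V=V^2$.

Suppose that $c$ is large.  If $x\in A$ is large then $Vx\neq x$, since
otherwise $3x=0$.  So Lemma~\ref{lem:signs} applies to the triangle
$(x,a,(xa)^{-1})$.  As $xa\in A\dm a$, it shows that $xa$ is one of
$(\pm x)\dm a$ and $(\pm Vx)\dm a$.  By (\ref{eq:coset}),
\begin{equation}\label{eq:pm}
Ux\in\{\pm Vx,\pm V^2x\}.
\end{equation}
It remains to exclude the minus signs when $x=c$.  Replacing $\dm$ by its
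opposite interchanges $V$ and $V^2$, so assume that $Uc=-Vc$.  Let $x=Uc$,
which is large.  Then
\[ Ux=-c-x, \qquad Vx=c-x, \qquad V^2x=-c. \]
Now (\ref{eq:pm}) gives $2c=0$, $2x=0$, $x=0$ or $x=-2c$.  In the last case
$0=(1+U+U^2)c=3c$.  Each alternative contradicts the fact that $c$ is large.
\end{proof}

\subsection{The main result}\label{sec:main}

We now have a Jordan isomorphism, and can pass to the second step of the
strategy.  We use the main theorem of \cite{dp} in the following form: if the
adjoint $T$ of an isometric algebra isomorphism between quantum convolution
algebras satisfies $T(1)=1$, then $T$ is multiplicative or
anti-multiplicative.  For Fourier algebras, which are all that we need, this
goes back to Walter \cite{wal}.

\begin{proposition}\label{prop:standard}
Let $2<p<\infty$, and let $\alpha:\Gamma\to\Lambda$ be a $p$-contractive
bijection with $\alpha(e)=e$ for which (G4) holds.  Then $\alpha$ is a group
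isomorphism or anti-isomorphism.
\end{proposition}
\begin{proof}
Define a linear bijection of the group algebras by
$T\lambda(g)=\lambda(\alpha(g))$.  By Corollary~\ref{cor:semi},
Lemma~\ref{lem:nielsen} and Proposition~\ref{prop:good}, $T$ preserves the
trace, the involution and the Jordan product.  It therefore preserves the
moments, and so the norm, of each self-adjoint element.  It is also unitary
for the $L^2$-norms.  By Kaplansky's density theorem, $T$ extends to a Jordan
$*$-isomorphism $\VN(\Gamma)\to\VN(\Lambda)$.  Such a map is normal and
isometric.  Its preadjoint is $u\mapsto u\circ\alpha$, which is thus an
isometric algebra isomorphism $A(\Lambda)\to A(\Gamma)$.  Hence $T$ is
multiplicative or anti-multiplicative, and so is $\alpha$.
\end{proof}

Alternatively, one can finish with Scott's theorem \cite{scott}, which is the
algebraic form of the same dichotomy.  It says that a bijection of groups with
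$\alpha(gh)\in\{\alpha(g)\alpha(h),\alpha(h)\alpha(g)\}$ for all $g,h$ is an
isomorphism or an anti-isomorphism.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $\Lambda$ be discrete groups, and let $1<p<\infty$ with
$p\neq2$.  Let $\mc A\subseteq M_p(\Lambda)$ and $\mc B\subseteq M_p(\Gamma)$
be admissible algebras, and let $\Theta:\mc A\to\mc B$ be an isometric algebra
isomorphism.  Then there are $s\in\Lambda$ and a group isomorphism or
anti-isomorphism $\theta:\Gamma\to\Lambda$ such that
\[ \Theta(\phi)(g)=\phi(s\theta(g)) \qquad (\phi\in\mc A,\ g\in\Gamma). \]
In particular, $M_p(\Gamma)$ and $M_p(\Lambda)$ are isometrically isomorphic
if and only if $\Gamma\cong\Lambda$.
\end{theorem}
\begin{proof}
By duality we may suppose that $p>2$.  As in Section~\ref{sec:iso}, $\Theta$
is composition with a bijection $\alpha$.  Let $s=\alpha(e)$ and
$\theta=s^{-1}\alpha$.  Then $\theta(e)=e$, and both $\theta$ and
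$\theta^{-1}$ are $p$-contractive.  By Proposition~\ref{prop:subgroups} applied
to $\theta^{-1}$, the image under $\theta$ of an abelian subgroup of $\Gamma$
is abelian.  So (G4) holds for $\theta$, and Proposition~\ref{prop:standard}
applies.  For the last claim, recall that every group is anti-isomorphic to
itself.
\end{proof}

\section{Contractive isomorphisms and other variations}\label{sec:further}

The inverse of $\Theta$ was used only to verify (G4).  We therefore obtain the
following counterpart of the results on contractive isomorphisms in
\cite{gt,pham}.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, suppose that the algebra isomorphism
$\Theta$ is merely contractive, and that $\Lambda$ has no subgroup isomorphic
to $H_{27}$.  Then $\Theta$ has the form given there.  In particular, $\Theta$
is isometric and $\Gamma\cong\Lambda$.
\end{theorem}
\begin{proof}
Condition (G4) is vacuous, so Proposition~\ref{prop:standard} applies as
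before.
\end{proof}

We do not know whether the hypothesis on $\Lambda$ can be removed.  Our tests
do not exclude a $p$-contractive bijection from $(\mathbb Z/3)^3$ to $H_{27}$.

Let $M_p^0(\Gamma)$ be the closure in $M_p(\Gamma)$ of the finitely supported
functions.  This is the analogue of the algebra of $p$-pseudofunctions.  It is
not admissible when $\Gamma$ is infinite.

\begin{corollary}
Let $\Gamma$ and $\Lambda$ be amenable, and let $1<p<\infty$ with $p\neq2$.
Every isometric algebra isomorphism $M_p^0(\Lambda)\to M_p^0(\Gamma)$ is
composition with a standard bijection.
\end{corollary}
\begin{proof}
The argument with minimal idempotents again produces a bijection $\alpha$.  By
amenability there is a net $(u_i)$ of finitely supported positive definite
functions on $\Lambda$, with $u_i(e)=1$, which converges pointwise to $1$.
For $\phi\in B(\Lambda)$, the functions $(\phi u_i)\circ\alpha$ have norm at
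most $\|\phi\|_{M_p}$, and converge pointwise to $\phi\circ\alpha$.  Closed
balls in $M_p(\Gamma)$ are closed under pointwise limits, so $\alpha$ is
$p$-contractive.  By symmetry so is $\alpha^{-1}$.  Now follow the proof of
Theorem~\ref{thm:main}.
\end{proof}

Finally, the critical angle can itself be read off from the algebra.

\begin{proposition}
Let $\Gamma$ be non-trivial, and let $1<p,q<\infty$.  If $M_q(\Lambda)$ and
$M_p(\Gamma)$ are isometrically isomorphic as algebras, then $q=p$ or $q=p'$.
\end{proposition}
\begin{proof}
We may suppose that $p,q\geq2$ and, after a translation, that the isomorphism
sends $\delta_e$ to $\delta_e$.  It then preserves the set of
$\zeta\in\mathbb C$ for which $\zeta(1-\delta_e)$ is accretive.  We claim that
for $M_p(\Gamma)$ this set is the sector
\[ \{\zeta:|\arg\zeta|\leq\arccos(1-2/p)\}\cup\{0\}, \]
which determines $p$.  This is clear for $p=2$, so let $p>2$.  The set is a
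convex cone, and is invariant under conjugation.  It contains $\omega$ by
Lemma~\ref{lem:coercive}, and so contains the sector.  Conversely, choose a
non-zero, finitely supported, self-adjoint $y$ with $\tau(y)=0$.  The
calculation (\ref{eq:test}), with $\zeta$ in place of $A\omega$ and with
$b=0$, shows that every $\zeta$ in the set satisfies
$\re(\zeta(2\rho+i\kappa))\geq0$.  The same holds for $\overline\zeta$, and
these two inequalities define the sector.
\end{proof}

\end{document}
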